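\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\HE}{\mathrm{HE}}
\newcommand{\claim}[2]{\medskip (#1) {\it #2}\par\medskip}

\begin{document}

\centerline{\Large\bf Hypercube embedding of metrics with few distances}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent{\bf Abstract.} {\footnotesize We determine, for every fixed interval of integers, the complexity of deciding whether a metric with distances in this interval embeds isometrically into a hypercube. The problem is NP--complete if the interval contains two even numbers larger than 2, and polynomial otherwise. In particular, it is polynomial up to diameter 5. This closes the gap between the algorithm of Avis for diameter 3 and the hardness theorem of Chv\'atal for diameter 6, and settles the cases $\{2,4\}$ and $\{2,4,6\}$ left open by Deza and Laurent. For two even distances $a<b$, we prove NP--completeness when $b\le 3a/2$ and polynomiality when $b\ge 2a$.}

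\section{Introduction}

\subsection{Basic notions} Throughout, $d$ is an integer--valued metric on a set $V$ of $n$ points. An {\it embedding} of $d$ is a map $\varphi$ from $V$ to the subsets of a finite set $\Lambda$ such that $|\varphi(x)\triangle\varphi(y)|=d(x,y)$ for all $x,y\in V$. If it exists, then $d$ is {\it embeddable}. We identify subsets of $\Lambda$ with $0/1$ vectors, i.e., with vertices of a hypercube. Each coordinate splits $V$ into two parts, and this bipartition is its {\it wall}. An embedding remains one when coordinates are permuted or complemented.

For a finite set $A$ of positive integers, $\HE(A)$ is the problem of deciding whether a given metric with all nonzero distances in $A$ is embeddable. It belongs to NP, since an embedding has at most $n\max A$ nonconstant coordinates. An embeddable metric satisfies the {\it parity condition}: $V$ splits into two {\it parity classes} $V_0,V_1$ (one may be empty) such that $d(x,y)$ is even iff $x$ and $y$ lie in the same class.

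\subsection{Metrics of graphs} For the path metric of an unweighted graph, embeddability is decided in polynomial time by the theorem of Djokovi\'c \cite{Dj}. If all edges have length 2, then the embeddable graphs are the isometric subgraphs of half--cubes, which are recognized by the algorithms of Shpectorov \cite{Sh} and of Deza and Shpectorov \cite{DeSh}. Much less is known for unequal lengths. Berleant et al.\ \cite{Be} reduced the problem to graphs which are irreducible with respect to isometric embeddings into Cartesian products; their paper also reviews the known polynomial classes.

\subsection{Metrics with few values} Chv\'atal \cite{Chv} proved in 1980 that {\it $\HE(\{2,3,4,6\})$ is NP--complete}, while Avis \cite{Av} proved that {\it $\HE(\{1,2,3\})$ is polynomial}. The second result was extended in two directions. Deza and Laurent \cite{DeLa95} gave a polynomial algorithm for {\it generalized bipartite metrics}, in which $V$ is a union of two sets with all inner distances equal to 2. Laurent \cite{La} gave one for $\HE(\{x,y,x+y\})$ when two of the three values are odd.

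In these polynomial classes only one even distance occurs inside a parity class. The case of several even distances remained open, and Deza and Laurent \cite[Chapter 24]{DeLa} single out $\{2,4\}$ and $\{2,4,6\}$ as sets of unknown complexity. For the same reason, the results above do not cover the metrics of diameter 4 or 5.

\subsection{Equidistant sets} Call $U\subseteq V$ a {\it large equidistant set} if its points are at pairwise distance $2m$ and $|U|\ge m^2+m+3$. We will repeatedly use the theorem of Deza \cite{De} (see \cite[Chapter 22]{DeLa}): {\it for every embedding $\varphi$ of a large equidistant set $U$ there is a set $o$ such that the sets $\varphi(x)\triangle o$, $x\in U$, are pairwise disjoint and of size $m$.} We call $o$ the {\it center} of $U$ and these sets the {\it petals}.

\subsection{Inner products and line--graphs} For ordered pairs $p=xy$ and $p'=x'y'$ of points, put
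\begin{equation*}
\langle p,p'\rangle:=\tfrac12\bigl(d(x,y')+d(y,x')-d(x,x')-d(y,y')\bigr).\tag{1}
\end{equation*}
On the edges of a graph, $\langle p,p'\rangle\ne0$ is the Djokovi\'c--Winkler relation \cite{Dj,Wi}. Terwilliger and Deza \cite{TeDe} connected this form with root lattices. Shpectorov \cite{Sh} for half--cubes, and Chepoi \cite{Ch} for Johnson graphs, construct embeddings by labeling the edges of a rooted spanning tree with pairs of coordinates whose overlaps are prescribed by (1). We apply this technique to a forest. The near--uniqueness of the labels, proved in (2.2), is a signed form of Whitney's theorem on line--graphs \cite{Wh}.

\subsection{Representations of graphs by sets} A {\it $(k,t)$--representation} of a graph $G$ assigns to each vertex $v$ a set $S_v$ with $|S_v|\le k$, so that $|S_u\cap S_v|=t$ for adjacent $u,v$ and $S_u\cap S_v=\emptyset$ for distinct nonadjacent $u,v$. Line--graphs have $(2t,t)$--representations for all $t$. Conversely, {\it a connected graph with a $(2t,t)$--representation is a line--graph or an induced subgraph of a hyperoctahedron} (a complete graph minus a perfect matching). Indeed, the graph obtained by adding a universal vertex is then an $\ell_1$--graph, and the conclusion is a theorem of Assouad and Delorme \cite{AsDe}; see \cite[Section 17.1]{DeLa}.

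The graphs with a $(3,1)$--representation are those of Krausz dimension at most 3. Hlin\v en\'y and Kratochv\'{\i}l \cite{HlKr} proved that their recognition is NP--complete. We will extend this to all $k\ge3t$.

\subsection{Main results} The following dichotomy applies to every interval of integers and to all the sets $A$ mentioned in Subsection 1.3.

\begin{theorem}\label{t1} Let $A$ be a finite set of positive integers whose even elements, if any, are consecutive even numbers. If $A$ contains two even numbers larger than $2$, then $\HE(A)$ is NP--complete. Otherwise, $\HE(A)$ is solvable in polynomial time.
\end{theorem}

We derive it from two results of wider scope. Let $\Gamma(d)$ be the graph on $V$ whose edges are the pairs at distance 1 or 2.

\begin{theorem}\label{t2} Embeddability of integer metrics, with distances written in binary, can be decided in polynomial time in each of the following classes:
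\begin{itemize}
\item[(a)] the metrics $d$ such that $\Gamma(d)$ has at most $c$ connected components, for any fixed $c$;
\item[(b)] the metrics whose even distances are at most $4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3} Let $a<b$ be positive even integers. Then $\HE(\{a,b\})$ is NP--complete if $b\le3a/2$ and is solvable in polynomial time if $b\ge2a$.
\end{theorem}

\begin{corollary}\label{c1} The problem $\HE(\{1,\ldots,D\})$ is polynomial for $D\le5$ and NP--complete for $D\ge6$. The problem $\HE(\{2,4\})$ is polynomial and $\HE(\{2,4,6\})$ is NP--complete. Embeddability of connected graphs with edge lengths in $\{1,2\}$ is decidable in polynomial time.
\end{corollary}

\section{Proofs of Theorems 1--3}

\subsection{Metrics with few components} For a map $\psi$ from $V$ to $0/1$ vectors and a pair $p=xy$, write $\psi(p):=\psi(y)-\psi(x)$.

\claim{2.1}{If $\varphi$ is an embedding, then $\varphi(p)\cdot\varphi(p')=\langle p,p'\rangle$ for all pairs $p,p'$. Conversely, a map $\varphi:V\to\{0,1\}^\Lambda$ is an embedding if this equality holds for all (oriented) edges $p,p'$ of some tree with vertex--set $V$.}

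{\it Proof.} For $0/1$ vectors, Hamming distance is squared Euclidean distance. Thus the first assertion is the polarization identity. Both sides of the equality are symmetric in $p,p'$, change sign when $p$ is reversed, and take at $p=xz$ the sum of their values at $xy$ and $yz$. Hence the equality extends from the edges of a tree to all pairs. For $p=p'=xy$ it reads $|\varphi(x)\triangle\varphi(y)|=d(x,y)$. $\Box$

\medskip
Suppose that $\Gamma(d)$ has $c$ components. Choose a rooted spanning tree in each of them. Let $R=\{r_1,\ldots,r_c\}$ be the set of roots, and let $F$ be the set of edges of these trees, oriented away from the roots. Let $\Sigma$ be the graph on $F$ in which distinct $e,e'$ are adjacent iff $\langle e,e'\rangle\ne0$. We call the components of $\Sigma$ {\it blocks}. A {\it realization} of a block $K$ is a map $\psi:V\to\{0,1\}^I$ such that
\begin{itemize}
\item[(R1)] $\psi(e)=0$ for all $e\in F\setminus K$;
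\item[(R2)] $\psi(e)\cdot\psi(p)=\langle e,p\rangle$ for all $e\in K$ and all pairs $p$;
\item[(R3)] the supports of the vectors $\psi(e)$, $e\in K$, cover $I$.
\end{itemize}
By (R2), each of these supports has one or two elements. Thus $|I|\le2|K|$.

\claim{2.2}{Up to permuting and complementing coordinates, a block has at most $2^c\cdot51^5$ realizations, and they can be listed in polynomial time.}

{\it Proof.} Order the block as $e_1,\ldots,e_m$ so that each edge except $e_1$ is adjacent in $\Sigma$ to an earlier one. We first list the possible vectors $w_i=\psi(e_i)$. A {\it partial solution} is a sequence $w_1,\ldots,w_s$ of integer vectors with $w_i\cdot w_j=\langle e_i,e_j\rangle$. We normalize it by permuting coordinates and changing their signs, so that for each $j$ the supports of $w_1,\ldots,w_j$ cover an initial segment $\{1,\ldots,q_j\}$, and the first nonzero entry in each coordinate is $+1$.

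Every $w_j$ has one or two nonzero entries, equal to $\pm1$, and for $j>1$ its support meets an earlier support. Hence $q_1\le2$ and $q_{j+1}\le q_j+1$. Moreover,
\begin{itemize}
\item[($*$)] if a vector of $\mathbb R^{q_j}$ is orthogonal to $w_1,\ldots,w_j$, then all its entries have the same absolute value.
\end{itemize}
The vector $w_{j+1}$ is determined by its first $q_j$ entries, since its norm is known. Two choices of these entries differ by a vector as in ($*$) with at most four nonzero entries. Therefore, if $q_j\ge5$, there is at most one choice of $w_{j+1}$.

Consequently, a partial solution of length $s$ is determined by $w_1,\ldots,w_j\in\mathbb Z^5$, where $j$ is the first index with $q_j=5$, or $j=s$ if there is no such index. The Gram matrix tells which $w_i$ are outside the span of their predecessors, and it expresses the other vectors through them. At most five of $w_1,\ldots,w_j$ are of this kind, and their list determines $w_1,w_2,\ldots$ successively up to $w_j$. Since $\mathbb Z^5$ has 50 vectors of squared norm 1 or 2, there are at most $51^5$ partial solutions of each length. We generate them by increasing length, trying $O(n^2)$ vectors for each extension.

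Now fix $w_1,\ldots,w_m$. If $e_i=uv$, then $-w_i\cdot\psi(u)$ is the number of negative entries of $w_i$. By (R2), the numbers $w_i\cdot\psi(r)=w_i\cdot\psi(u)+\langle e_i,ur\rangle$ are therefore known for each root $r$. By ($*$), they determine $\psi(r)$ once its first entry is chosen. This gives at most $2^c$ choices of $\psi$ on $R$. Each of them extends uniquely along $F$, and we test whether the extension is a realization. $\Box$

\medskip
Different blocks may have to share coordinates. To describe this, fix in each block $K$ an edge $e_K=uv$ and put $h_K(x):=\langle e_K,ux\rangle$. Then $h_K(y)-h_K(x)=\langle e_K,xy\rangle$. Call $K$ {\it thin} if $d(u,v)=2$, all values of $h_K$ lie in $\{0,1,2\}$, and $\langle e,\cdot\rangle=\pm\langle e_K,\cdot\rangle$ for every $e\in K$. In this case $h_K$ changes by $0$ or $\pm2$ along each edge of $F$. Hence
$$P_K:=\{x\in V: h_K(x)=1\}$$
is a union of components of $\Gamma(d)$. Given an embedding $\varphi$, denote by $I_K$ the union of the supports of the vectors $\varphi(e)$, $e\in K$.

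\claim{2.3}{Suppose that $I_K\cap I_{K'}\ne\emptyset$ for two distinct blocks. Then $I_K=I_{K'}$ consists of two coordinates, which are used by no other block. Both blocks are thin, $P_{K'}=V\setminus P_K$, and the two coordinates contribute $\frac12\langle e_K,xy\rangle^2+\frac12\langle e_{K'},xy\rangle^2$ to each distance $d(x,y)$.}

{\it Proof.} Take $e\in K$ and $e'\in K'$ such that the supports of $\varphi(e)$ and $\varphi(e')$ meet. These vectors are orthogonal. So they have the same support $\{i,j\}$, on which we may assume that they equal $\pm(1,1)$ and $\pm(1,-1)$, respectively. If $f\in K$ and the support of $\varphi(f)$ meets $\{i,j\}$, then orthogonality to $\varphi(e')$ gives $\varphi(f)=\pm\varphi(e)$. Since $K$ is connected in $\Sigma$, this holds for all $f\in K$. The same argument applies to $K'$. The vectors of other blocks are orthogonal to both $\varphi(e)$ and $\varphi(e')$, so they vanish on $\{i,j\}$.

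By (2.1), $h_K(x)$ counts the coordinates in $\{i,j\}$ in which $x$ differs from the first end of $e_K$. Thus $K$ is thin, and $P_K$ consists of the points whose coordinates $i$ and $j$ are different. Likewise $K'$ is thin, and $P_{K'}$ consists of the points where they are equal. Finally, $\varphi(e_K)/\sqrt2$ and $\varphi(e_{K'})/\sqrt2$ form an orthonormal basis of $\mathbb R^{\{i,j\}}$, which gives the last assertion. $\Box$

\medskip
A {\it plan} specifies for each block $K$ one of the following options, each having a {\it cost} on the pairs of roots:
\begin{itemize}
\item $K$ receives a realization $\psi$, at the cost $|\psi(r_i)\triangle\psi(r_j)|$;
\item $K$ is thin and is {\it reserved}, at the cost $\frac12\langle e_K,r_ir_j\rangle^2$.
\end{itemize}
The plan is {\it balanced} if, for every $P\subseteq V$, there are as many reserved blocks with $P_K=P$ as with $P_K=V\setminus P$. Its {\it residue} is the restriction of $d$ to $R$ minus the sum of all costs.

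\claim{2.4}{The metric $d$ is embeddable iff there is a balanced plan whose residue has the form $|\chi(r_i)\triangle\chi(r_j)|$ for some map $\chi$ from $R$ to a hypercube.}

{\it Proof.} Let $\varphi$ be an embedding. Reserve the blocks which share coordinates with another block. For any other block $K$, the restriction of $\varphi$ to the coordinates in $I_K$ is a realization. By (2.3), this plan is balanced, and its residue is the contribution of the coordinates lying in no $I_K$.

Conversely, given such a plan, match the reserved blocks into pairs $K,K'$ with $P_{K'}=V\setminus P_K$. For each pair, put
$$\psi:=\tfrac12\,(h_K+h_{K'}-1,\ h_K-h_{K'}+1).$$
At every point exactly one of $h_K,h_{K'}$ equals 1, so $\psi$ takes values in $\{0,1\}^2$. Also $\psi(e)=0$ for $e\in F\setminus(K\cup K')$, and
\begin{equation*}
\psi(p)\cdot\psi(p')=\tfrac12\langle e_K,p\rangle\langle e_K,p'\rangle+\tfrac12\langle e_{K'},p\rangle\langle e_{K'},p'\rangle.\tag{2}
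\end{equation*}
If $e\in K$ and $\langle e,\cdot\rangle=\pm\langle e_K,\cdot\rangle$, then $\langle e_K,e\rangle=\pm2$ with the same sign, and $\langle e_{K'},e\rangle=0$. So (2) gives $\psi(e)\cdot\psi(p)=\langle e,p\rangle$ for all $p$. The same holds for $e\in K'$.

Extend $\chi$ to $V$ by making it constant on each tree. Let $\varphi$ be the concatenation of $\chi$, the chosen realizations, and the maps just constructed. For $e\in F$, the vector $\varphi(e)$ is supported on the coordinates of its own block or pair. Hence $\varphi(e)\cdot\varphi(p)=\langle e,p\rangle$ for all $p$. By (2) and the definition of the residue, $\varphi$ preserves the distances on $R$, and therefore the inner products of the pairs $r_1r_j$. Now (2.1) applies to the tree $F\cup\{r_1r_2,\ldots,r_1r_c\}$. $\Box$

\medskip
To a choice of options for some of the blocks, associate the vector consisting of the total cost and of the numbers of reserved blocks for each of the $2^c$ possible sets $P_K$. This vector has $\binom c2+2^c$ entries, all multiples of $\frac12$ in $[0,2n]$. So for fixed $c$ it takes polynomially many values. Using (2.2), we compute all its attainable values by adding the blocks one at a time.

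The vector of a plan determines its residue and whether it is balanced. The existence of $\chi$ is an integer program with one variable for each bipartition of $R$. It is solvable in polynomial time by Lenstra's theorem on integer programs with a fixed number of variables \cite{Le}. This proves Theorem 2(a).

\subsection{Even distances at most 4} Let all even distances of $d$ be at most 4. We reject $d$ unless it satisfies the parity condition.

\claim{2.5}{Suppose that $V_0$ induces a subgraph of $\Gamma(d)$ with at least nine components. Then one can construct in polynomial time at most three metrics, each extending $d$ by a point at distance $2$ from all of $V_0$ and at odd distance from all of $V_1$, such that $d$ is embeddable iff one of them is.}

{\it Proof.} Choose $x_1,\ldots,x_9\in V_0$ in different components. Their pairwise distances are 4, so they form a large equidistant set. Suppose that $\varphi$ is an embedding, and complement coordinates so that the center of this set is $\emptyset$. For $z\in V_0$ we have $|\varphi(z)|\le6$, so $\varphi(z)$ misses some petal $\varphi(x_i)$. Then $|\varphi(z)|+2=d(z,x_i)\in\{2,4\}$. The set $\varphi(z)$ is nonempty, as otherwise $z$ would be adjacent to all the $x_i$. Thus the center is at distance 2 from every point of $V_0$.

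If $V_1\ne\emptyset$, fix $y_0\in V_1$. The number $|\varphi(y_0)|$ differs from $d(x_1,y_0)$ by $0$ or $\pm2$. For $y\in V_1$, the set $\varphi(y)\triangle\varphi(y_0)$ has at most four elements. It therefore misses at least five petals $\varphi(x_i)$, and for each of them
$$|\varphi(y)|-|\varphi(y_0)|=d(y,x_i)-d(y_0,x_i).$$
So the left side is the majority value of nine numbers known from $d$. This leaves at most three candidates for the distances to the center, and we keep those which define metrics. If one of them is embeddable, then so is its restriction $d$. $\Box$

\medskip
These extensions again satisfy the parity condition and have even distances at most 4. Apply (2.5) to $V_0$ and then to $V_1$, whenever its hypothesis holds. We obtain at most nine metrics, for each of which the graph $\Gamma$ has at most 16 components. Thus Theorem 2(b) follows from Theorem 2(a).

\subsection{Unions of equidistant sets} In this subsection the distances belong to a fixed set $A$, and ``bounded'' means bounded in terms of $A$.

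\claim{2.6}{Suppose that we are given a partition of $V$ into a set $U_0$ of bounded size and a bounded number of large equidistant sets $U_1,\ldots,U_r$. Then every embedding can be written, after complementing coordinates, as $\varphi(x)=\psi(x)\cup S_x$ with $\psi(x)\subseteq I$ and $S_x\cap I=\emptyset$, where $I$ has bounded size and contains the centers of $U_1,\ldots,U_r$ and the sets $\varphi(x)$, $x\in U_0$. A list containing all possible maps $\psi$ can be computed in polynomial time, and $\psi$ and $d$ determine all the numbers $|S_x|$ and $|S_x\cap S_y|$.}

{\it Proof.} The centers and the images of the points of $U_0$ form a subset of the hypercube of bounded size and diameter. Let $I$ consist of the coordinates which are not constant on this subset, and make all other coordinates vanish on it. Then $|I|$ is bounded. On each $U_i$, $i\ge1$, a coordinate agrees with the center except on at most one point. So there are polynomially many possible walls, and hence polynomially many possible maps $\psi$.

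The center of $U_i$ is recovered from $\psi$ by coordinatewise majority. For $x\in U_i$, the set $S_x$ is the part of the petal of $x$ outside $I$, so its size is known. For $x\in U_0$ it is empty. Finally, $2|S_x\cap S_y|=|S_x|+|S_y|+|\psi(x)\triangle\psi(y)|-d(x,y)$. $\Box$

\medskip
These numbers determine the family $(S_x)$, up to renaming elements, in two situations: if every element lies in at most two sets, and if the family is {\it laminar}, i.e., any two sets are nested or disjoint. In both situations the family is computed in polynomial time. It then suffices to complete each $\psi$ on the list and to test the resulting map.

\claim{2.7}{If $A$ contains at most one even number, then $\HE(A)$ is polynomial.}

{\it Proof.} We may assume the parity condition. Both parity classes are equidistant. Let $U_0$ be the union of those which are not large, and apply (2.6) with $r\le2$. Since the petals of one class are disjoint, every element lies in at most two sets $S_x$. $\Box$

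\claim{2.8}{If $a,b$ are even and $b\ge2a$, then $\HE(\{a,b\})$ is polynomial.}

{\it Proof.} Let $G$ be the graph of the pairs at distance $a$. If $b>2a$, then $G$ is a disjoint union of cliques, and $d$ is described by the list of their sizes. By Higman's lemma \cite{Hi}, these spaces are well--quasi--ordered by isometric inclusion. So there are finitely many minimal nonembeddable ones, and we search for them in $d$.

Now let $a=2t$ and $b=4t$. Put $N:=4t^2+2t+3$. Consider an embedding $\varphi$ and a clique $Q$ of $G$ with $|Q|\ge3N$. It has a center $o$ and petals of size $t$. For any point $x$, the set $X=\varphi(x)\triangle o$ has at most $5t$ elements, so it misses a petal. Hence $|X|\in\{t,3t\}$. Call $x$ {\it near} $Q$ if $|X|=t$ and {\it far} from $Q$ otherwise. Near points are pairwise adjacent. If $x$ is far, then its distances to $Q$ show that every petal is contained in $X$ or disjoint from $X$; in particular, $x$ has at most three neighbors in $Q$.

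\medskip\noindent
{\bf Case 1:} $G$ has an independent set of size $N$. In an embedding, take its center to be $\emptyset$. Each $\varphi(x)$ has at most $6t<N$ elements, so it misses a petal and has size $0$ or $2t$. Size 0 occurs precisely for a universal vertex of $G$. Delete one universal vertex, if there is any. Then $d$ is embeddable iff every component of the remaining graph has a $(2t,t)$--representation.

Components which are line--graphs have such a representation. If $d$ is embeddable, any other component is a noncomplete induced subgraph of a hyperoctahedron (Subsection 1.6). It has at most $6N+2$ vertices. Otherwise two nonadjacent vertices would be joined to a common clique of size $3N$, and both would be near it. So it suffices to recognize line--graphs and to test components of bounded size.

\medskip\noindent
{\bf Case 2:} $G$ has no independent set of size $N$. Successively remove cliques $U_1,\ldots,U_r$ of size at least $3N$, each maximal in the remaining graph, as long as possible. By Ramsey's theorem, the remainder $U_0$ has bounded size. Suppose that $d$ is embeddable. By maximality, the points of $U_j$ are far from $U_i$ whenever $i<j$. If $r\ge N$, we could then choose pairwise nonadjacent points from $U_N,U_{N-1},\ldots,U_1$, in this order. So we reject $d$ unless $r<N$.

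Now apply (2.6). If $y\in U_i$ and $x\in U_j$ with $1\le i<j$, then $x$ is far from $U_i$, so $S_y$ is contained in $S_x$ or disjoint from it. The sets of one class are disjoint, and those of $U_0$ are empty. Thus the family $(S_x)$ is laminar. $\Box$

\subsection{Hardness} Let $a<b\le3a/2$ be even. Put $k:=b/2$ and $t:=(b-a)/2$, so that $k\ge3t$.

\claim{2.9}{Deciding whether a graph has a $(k,t)$--representation reduces in polynomial time to $\HE(\{a,b\})$.}

{\it Proof.} Add $k^2+k+3$ isolated vertices to the graph. Give distance $a$ to adjacent pairs and distance $b$ to all other pairs. This is a metric because $b\le2a$. A representation becomes an embedding when all sets are padded to size $k$ with new elements. Conversely, take an embedding in which the added vertices have center $\emptyset$. The set of any other vertex has at most $3k$ elements, so it misses a petal and has size $b-k=k$. Two such sets at distance $a$ share $t$ elements, and two at distance $b$ are disjoint. $\Box$

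\medskip
For $\{a,b\}=\{4,6\}$, hardness now follows from \cite{HlKr}. When $t>1$, the $t$ elements shared by adjacent vertices can be divided among several cliques, and $k$ need not be a multiple of $t$. The reduction below deals with both difficulties.

A graph has a $(k,t)$--representation iff the graph obtained by attaching a pendant edge to each vertex has a $(k+t,t)$--representation. We may therefore assume that
$$k=3t+\sigma,\qquad 0\le\sigma<t.$$
Put $g:=\gcd(t,\sigma)$; thus $g=t$ if $\sigma=0$. A {\it $g$--system} has variables $z\in\{0,1,\ldots,g\}$ and equations $\ell_1+\ell_2+\ell_3=g$. Here each {\it literal} $\ell_i$ is a variable $z$ or its complement $\bar z=g-z$, and repetitions are allowed.

\claim{2.10}{For every fixed $g\ge1$, solvability of $g$--systems is NP--hard.}

{\it Proof.} An equation $v+\bar v+w_0=g$ forces $w_0=0$. Take new variables $u,w_1,\ldots,w_{g-1}$ and let $w_g$ denote $\bar w_0$. The equations $w_{i-1}+u+\bar w_i=g$, $1\le i\le g$, hold iff $u=1$ and $w_i=i$. A condition $x+y+z=1$ is then expressed, with a new variable $w$, by $x+y+\bar w=g$ and $w+z+\bar u=g$. This encodes positive one--in--three satisfiability, which is NP--complete \cite{Sc}. $\Box$

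\medskip
We use four graphs with distinguished {\it terminals} $p_i$:
\begin{itemize}
\item the {\it diamond} has an edge $uv$ and terminals $p_1,p_2$, each joined to $u$ and $v$;
\item the {\it book} has an edge $uv$ and terminals $p_1,p_2,p_3$, each joined to $u$ and $v$;
\item the {\it fork} is the book with the additional edge $p_2p_3$;
\item the {\it fan} has a path $q_0q_1q_2q_3$, a vertex $w$ joined to all $q_i$, and terminals $p_1,p_2,p_3$, where $p_i$ is joined to $q_{i-1}$ and $q_i$.
\end{itemize}
These graphs, as well as pendant edges, will be called {\it gadgets}. In a representation of a gadget, the {\it load} of a vertex $x$ is the number of elements of $S_x$ lying in the sets of its neighbors. We write the load of a terminal $p_i$ as $t+\varepsilon_i$ and call $\varepsilon_i\ge0$ its {\it excess}.

\claim{2.11}{In every $(k,t)$--representation, the excesses satisfy
$$\begin{array}{ll}
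\text{diamond:}&\varepsilon_1+\varepsilon_2\ge t,\\
\text{book:}&\varepsilon_1+\varepsilon_2+\varepsilon_3\ge2t,\\
\text{fork:}&\varepsilon_1+\varepsilon_2\ge t\ \text{ and }\ \varepsilon_1+\varepsilon_3\ge t,\\
\text{fan:}&\varepsilon_1+\varepsilon_2+\varepsilon_3\ge t-\sigma.
\end{array}$$
Conversely, any integers $\varepsilon_i\in[0,t]$ which satisfy the conditions of a gadget with equality are the excesses of a $(k,t)$--representation of it.}

{\it Proof.} In the first three gadgets, put $x_i:=|S_u\cap S_v\cap S_{p_i}|$. Then $\varepsilon_i\ge t-x_i$. The sum of the $x_i$ over pairwise nonadjacent terminals is at most $|S_u\cap S_v|=t$, and the inequalities follow. In the fan, put $x_i:=|S_w\cap S_{q_{i-1}}\cap S_{q_i}|$. The load of $w$ is $4t-\sum x_i\le k$, so $\sum x_i\ge t-\sigma$. Since $S_{p_i}$ is disjoint from $S_w$, it contains at most $t-x_i$ elements of $S_{q_{i-1}}\cap S_{q_i}$. Hence $\varepsilon_i\ge x_i$.

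For the converse, we give multiplicities to some cliques. A clique of multiplicity $\mu$ stands for $\mu$ elements lying exactly in the sets of its vertices. Each edge then receives the multiplicity needed to make the intersection of its two sets of size $t$.

In the diamond and the book, give $uvp_i$ multiplicity $t-\varepsilon_i$. The loads of $u$ and $v$ are $2t$ in the diamond and $3t$ in the book. In the fork, let $y:=\varepsilon_2=\varepsilon_3=t-\varepsilon_1$. Give $uvp_1$ and $up_2p_3$ multiplicity $y$, and give $uvp_2p_3$ multiplicity $t-y$. The loads of $u$ and $v$ are $2t$ and $2t+y$. In the fan, give $wq_{i-1}q_i$ multiplicity $\varepsilon_i$ and $p_iq_{i-1}q_i$ multiplicity $t-\varepsilon_i$. The loads of $w,q_0,q_1,q_2,q_3$ are $k,2t,3t,3t,2t$. In all cases $p_i$ has load $t+\varepsilon_i$. $\Box$

\medskip
We will glue gadgets at vertices so that two gadgets share at most one vertex and every triangle lies in a single gadget. In a representation of the resulting graph, the loads of a vertex in different gadgets count disjoint sets of elements. Conversely, representations of the gadgets on disjoint ground sets can be united, after discarding the elements which lie in only one set. Thus the graph has a $(k,t)$--representation iff its gadgets have representations in which the total load of each vertex is at most $k$.

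A {\it plain joint} identifies two terminals. A {\it loaded joint} identifies them and attaches a pendant edge at the common vertex. For the two excesses, the bound on the total load becomes
\begin{equation*}
\varepsilon+\varepsilon'\le t+\sigma\ \text{ (plain joint)},\qquad \varepsilon+\varepsilon'\le\sigma\ \text{ (loaded joint)}.\tag{3}
\end{equation*}
Every terminal will have a {\it level} $\lambda\in L:=\{0,g,2g,\ldots,t-g\}$. Its {\it signal} is $s:=\varepsilon-\lambda$. A signal in $[0,g]$ corresponds to an excess in $[0,t]$.

\claim{2.12}{Two terminals with arbitrary levels and with signals $s,s^*$ can be linked by a chain of $j$ diamonds and $j+1$ joints, $1\le j\le t$, which forces $s+s^*\le g$. If $s,s^*\ge0$ and $s+s^*=g$, then the diamonds have representations satisfying {\rm(3)} at all joints.}

{\it Proof.} Suppose that $\lambda,\lambda'\in L$ satisfy
\begin{equation*}
\lambda+\lambda'+g\equiv\sigma\pmod t.\tag{4}
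\end{equation*}
The left side lies strictly between $0$ and $2t$, so it equals $\sigma$ or $t+\sigma$. By (3), one of the two kinds of joint between terminals of these levels imposes exactly the condition that their signals sum to at most $g$.

Start from the first terminal, of level $\lambda$, and let $\lambda'\in L$ be the solution of (4). Give the terminals of a new diamond the levels $\lambda'$ and $t-g-\lambda'$, and attach the first of them by the appropriate joint. By (2.11), the two signals of this diamond sum to at least $g$. Its free terminal has level congruent to $\lambda-\sigma$ modulo $t$.

After $j$ such steps, the free terminal has level congruent to $\lambda-j\sigma$. It satisfies (4) with the level $\lambda^*$ of the second given terminal iff $(j+1)\sigma\equiv\lambda+\lambda^*+g\pmod t$. The right side is a multiple of $\gcd(t,\sigma)$, so there is a solution with $1\le j\le t$. We close the chain by a last joint.

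Adding the inequalities of the joints and subtracting those of the diamonds gives $s+s^*\le g$. For the second assertion, give every diamond the signals $g-s$ and $s$, in this order, and use (2.11). $\Box$

\medskip
We call such a chain a {\it connector}. Give the terminals $p_1,p_2,p_3$ of the other gadgets the levels below. The last column restates (2.11) in terms of their signals.
$$\begin{array}{lll}
\text{fork:}&(0,\ t-g,\ t-g),&s_1+s_2\ge g\ \text{ and }\ s_1+s_3\ge g;\\
\text{fan:}&(t-\sigma-g,\ 0,\ 0),&s_1+s_2+s_3\ge g;\\
\text{book:}&(t-g,\ t-g,\ 0),&s_1+s_2+s_3\ge2g.
\end{array}$$

Given a $g$--system, construct a graph $G$ as follows. For every occurrence of a variable $z$, complemented or not, take two forks, labeled $z$ and $\bar z$. In a fork labeled $z$, call $p_1$ the left terminal and $p_2$ the right terminal. In a fork labeled $\bar z$, do the opposite. Arrange all forks of the variable cyclically, and link the right terminal of each to the left terminal of the next by a connector.

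For every equation $\ell_1+\ell_2+\ell_3=g$, take a fan and a book. Consider the two forks of the occurrence $\ell_i$. Link $p_3$ of the fork labeled $\ell_i$ to $p_i$ of the fan, and $p_3$ of the fork labeled $\bar\ell_i$ to $p_i$ of the book, again by connectors.

The graph $G$ has linear size. Each connector links two distinct gadgets, each joint involves a diamond, and the terminals of a diamond are nonadjacent. Hence two gadgets share at most one vertex and every triangle lies in a gadget, as required above.

\claim{2.13}{The graph $G$ has a $(k,t)$--representation iff the $g$--system is solvable.}

{\it Proof.} Take a representation and consider the cycle of forks of one variable. The left and right signals of each fork sum to at least $g$, while the signals at the ends of each connector sum to at most $g$. Summing around the cycle shows that all these inequalities are equalities. So all left signals have a common value, which we assign to $z$, and all right signals equal $g-z$. Thus the signal of $p_1$ in each fork is the value of its label. This signal is nonnegative because $p_1$ has level 0. Both labels occur, so $0\le z\le g$.

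In a fork labeled $\ell$, the signal of $p_3$ is at least $g-\ell$. The terminal linked to it therefore has signal at most $\ell$. The fan of an equation now gives $\sum\ell_i\ge g$, and its book gives $\sum(g-\ell_i)\ge2g$. Hence the equation holds.

Conversely, take a solution. Give a fork labeled $\ell$ the signals $(\ell,g-\ell,g-\ell)$. Give the fan of an equation the signals $(\ell_1,\ell_2,\ell_3)$ and its book the signals $(g-\ell_1,g-\ell_2,g-\ell_3)$. All signals lie in $[0,g]$, the conditions of all gadgets hold with equality, and the end signals of every connector sum to $g$. By (2.11) and (2.12), $G$ has a representation. $\Box$

\medskip
Assertions (2.9), (2.10) and (2.13) give the hardness part of Theorem 3, and (2.8) gives its polynomial part.

\subsection{Proof of Theorem 1 and Corollary 1} If $A$ contains two even numbers larger than 2, then it contains $a$ and $a+2$ for some even $a\ge4$. Since $a+2\le3a/2$, Theorem 3 shows that $\HE(A)$ is NP--complete. Otherwise, either $A$ has at most one even element, or its even elements are 2 and 4. These cases are covered by (2.7) and Theorem 2(b), respectively. This proves Theorem 1 and the first two statements of Corollary 1. The last statement is Theorem 2(a) with $c=1$.

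\section{Concluding remarks}

\medskip
(3.1) Reserved blocks are needed already for the distances $\{2,3,4\}$. For $m\ge3$, take the coordinates $1,1',\ldots,m,m'$ and the points $r_1=\emptyset$, $r_2=\{1,\ldots,m\}$, and $r_j\triangle\{i,i'\}$ for $j=1,2$ and $1\le i\le m$. The graph $\Gamma(d)$ consists of two stars, and all distances between the stars equal $m$. Each of the $2m$ edges is a thin block. It costs 1 if realized and $\frac12$ if reserved. Since $d(r_1,r_2)=m$, all blocks must be reserved.

\medskip
(3.2) Corollary 1 does not extend to edge lengths at most 4, unless P${}={}$NP. Give length 4 to the edges of a graph $G$, and join a new vertex to all vertices of $G$ by edges of length 3. The path metric is embeddable iff $G$ has a $(3,1)$--representation. We do not know the complexity for edge lengths in $\{1,2,3\}$.

\medskip
(3.3) Theorems 1 and 3 determine the complexity of $\HE(A)$ for all two--element sets $A=\{a,b\}$, except when $a,b$ are even and $3a/2<b<2a$. This range, whose first instance is $\{6,10\}$, remains open. It corresponds to $2t<k<3t$, where graphs with a $(k,t)$--representation are claw--free, so the book and the fan cannot be used.

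\end{document}
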